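\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\conv}{\operatorname{conv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stability of switched nonlinear systems with finite-dimensional Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study switching among finitely many globally asymptotically stable vector fields, and answer Liberzon's question of whether nilpotency or solvability of their Lie algebra implies uniform stability, for finite-dimensional algebras. If the linearized switched system is exponentially stable, then finite dimension alone implies global uniform asymptotic stability. In particular, solvability suffices when the Jacobians at the origin are Hurwitz. Without the Hurwitz condition, nilpotency suffices up to step two and fails at step three. If all convex combinations of the fields are also assumed stable, then the largest admissible step is four for two fields and two for three or more fields.
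\end{abstract}

\section{Introduction}

This paper deals with the stability, under arbitrary switching, of systems of the form
\begin{equation}\label{sys}
\dot x=f_{\sigma(t)}(x),
\end{equation}
where $x\in\R^d$, the vector fields $f_1,\dots,f_m$ are of class $C^\infty$ and vanish at the origin, and the signal $\sigma$ is piecewise constant with values in $\{1,\dots,m\}$. The system is globally uniformly asymptotically stable (GUAS) if the origin is globally asymptotically stable (GAS) with estimates independent of $\sigma$. Constant signals and fast switching show that each of the following conditions is necessary for this:
\begin{description}
\item[(H1)] every $f_i$ is GAS;
\item[(H2)] every convex combination of $f_1,\dots,f_m$ is GAS.
\end{description}
Neither is sufficient, and it is natural to look for additional conditions on the Lie algebra $\g$ generated by $f_1,\dots,f_m$.

For linear vector fields the answer is known. Following work of Gurvits \cite{Gur} on the nilpotent case, it was shown that (H1) implies GUAS if $\g$ is solvable \cite{LHM}, and more generally if its Levi factor is compact \cite{AL}. By linearization, these results give local criteria for nonlinear systems. In the collection of unsolved problems edited by Blondel and Megretski, Liberzon \cite{Lib} asked for their global counterpart, and in particular when nilpotency or solvability of $\g$ guarantees GUAS.

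The global results known to us are the following. Mancilla-Aguilar \cite{MA} treated commuting vector fields. Margaliot and Liberzon \cite{ML} gave a bracket condition which covers two fields generating a nilpotent algebra of step two. Sharon and Margaliot \cite{SM} reached step three for two fields, with controls in the convex hull, so that the relevant hypothesis is (H2). The last two papers bound the number of switchings needed to reach a point. Because of Fuller's chattering phenomenon, no such bound holds for general nilpotent algebras \cite{Mar}. In another direction, Zagabe and Mauroy \cite{ZM} obtained stability on bounded invariant sets for analytic systems whose Jacobians generate a solvable algebra, under conditions on the Taylor coefficients.

Our main result is Theorem~\ref{main}. It states that, if $\g$ has finite dimension and (H1) holds, then exponential stability of the linearized switched system implies that \eqref{sys} is GUAS. Hence the criteria of \cite{LHM,AL} hold globally for nonlinear systems with finite-dimensional $\g$ and Hurwitz Jacobians. The Hurwitz condition cannot be removed: Theorem~\ref{examples} provides analytic systems with nilpotent $\g$, satisfying (H1) or even (H2), which have unbounded trajectories starting arbitrarily near the origin. We then determine in Theorem~\ref{steps} the largest nilpotency step which guarantees GUAS. It equals two under (H1). Under (H2) it equals four if $m=2$ and two if $m\ge3$.

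Our approach has some resemblance to the work of Chitour, Colonius and Sigalotti \cite{CCS} on persistently excited linear systems, which builds on \cite{CK}. They show that growth rates can be computed along periodic trajectories of the system induced on projective space. There the rates are given by eigenvalues, and so they can be transferred to a second system, in their case the time-reversed one. Periodic signals enter our proofs in two ways. For Theorem~\ref{main}, we transfer the decay of the linearization, through periodic signals, to a time-reversed linear system on a quotient of $\g$. Since our signals are unconstrained, the periodic approximation that we need is the theorem of Berger and Wang \cite{BW}. Every transition map then factors as a polynomial contraction composed with a map from a compact family. For Theorem~\ref{examples}, we build nonlinear systems over the projection of a bilinear one, so that a periodic projected trajectory carries a growth which no constant signal detects. The positive result in step four requires a further convexity argument, which replaces the bound on the number of switchings.

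Two questions are not treated here. We give no criterion for infinite-dimensional algebras, and we do not decide which individual nilpotent algebras beyond the critical step still guarantee stability.

The paper is organized as follows. Section~\ref{s2} fixes the terminology and recalls the results that we use. Section~\ref{s3} introduces polynomial coordinates and estimates growth rates through periodic signals. The main result is proved in Section~\ref{s4}. Section~\ref{s5} constructs the unstable systems, and Section~\ref{s6} completes the analysis of the nilpotent case. An elementary variational lemma is postponed to the Appendix.

\section{Setting and preliminary facts}\label{s2}

This section collects the notions of stability, our conventions on flows, and four classical theorems.

\subsection{Uniform stability}

We write $e^{tY}$ for the flow of a vector field $Y$. Throughout, the $f_i$ are forward complete, as they are under (H1). Let $\mathcal S_T$ be the set of maps
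\[
e^{t_kf_{i_k}}\circ\dots\circ e^{t_1f_{i_1}},\qquad k\ge1,\quad t_j\ge0,\quad t_1+\dots+t_k=T.
\]

\begin{definition}
System \eqref{sys} is \emph{GUAS} if, for every compact set $K$ and every neighborhood $V$ of the origin,
\begin{description}
\item[(U1)] for every $T_0$, the union of the sets $\varphi(K)$, $\varphi\in\mathcal S_T$, $T\le T_0$, is relatively compact;
\item[(U2)] there exists $T_0$ such that $\varphi(K)\subset V$ for all $\varphi\in\mathcal S_T$ and $T\ge T_0$.
\end{description}
\end{definition}

Uniform Lyapunov stability follows from (U2) and from Gronwall's lemma on $[0,T_0]$. The definition is therefore equivalent to the usual $\mathcal{KL}$ estimate. It is invariant under diffeomorphisms of the state space which fix the origin.

We set $A_i=Df_i(0)$. The linearized system is \emph{exponentially stable} if there exist $C,\lambda>0$ such that
\begin{equation}\label{lin}
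\|e^{t_kA_{i_k}}\cdots e^{t_1A_{i_1}}\|\le Ce^{-\lambda(t_1+\dots+t_k)}
\end{equation}
for all choices of indices and of $t_j\ge0$. By variation of constants, \eqref{lin} implies that the maps in $\mathcal S_T$ tend to zero as $T\to\infty$, uniformly on a fixed neighborhood of the origin.

\begin{lemma}\label{pieces}
Let $\mathcal F$ be a compact subset of $\conv\{f_1,\dots,f_m\}$ consisting of GAS fields. Given an integer $N$, a compact set $K$ and a neighborhood $V$ of the origin, there exists $L>0$ such that every composition of at most $N$ forward flows of elements of $\mathcal F$, of total duration at least $L$, maps $K$ into $V$.
\end{lemma}

\begin{proof}
Each $Y\in\mathcal F$ has a smooth proper strict Lyapunov function \cite{Kur}. On any compact shell between two positive levels, this function also decreases strictly along all fields of $\mathcal F$ close to $Y$. By compactness of $\mathcal F$, three properties hold uniformly over $\mathcal F$: forward orbits of a compact set stay in a compact set; they lie in any given neighborhood of the origin after a common time; and the origin is Lyapunov stable. One of the factors has duration at least $L/N$. Apply the second property to it, the first to the preceding factors, and the third to the following ones.
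\end{proof}

\subsection{Lie algebras of vector fields}

Vector fields act on functions as derivations, and $[Y,Z]=YZ-ZY$. If $Z$ lies in a finite-dimensional $\ad Y$-invariant space, then $(e^{tY})^*Z=e^{t\ad Y}Z$ wherever $e^{tY}$ is defined. We set $\g^1=\g$ and $\g^{j+1}=[\g,\g^j]$, and we say that $\g$ has \emph{step at most $s$} if $\g^{s+1}=0$. In that case $\dim\g<\infty$.

When $\dim\g<\infty$, we denote by $G$ the simply connected Lie group whose algebra of right-invariant vector fields is $\g$. All elements of $\g$ vanish at the origin. Hence the local action of $G$ defines a homomorphism from $G$ to the group of germs of diffeomorphisms at $0$, which sends $\exp Y$ to the germ of $e^Y$.

\subsection{Classical results}

The spectral radius is denoted by $\sr$. We use the following theorems.

\begin{description}
\item[Berger--Wang \cite{BW}.] Let $\Sigma$ be a bounded set of matrices such that every product of $n$ elements of $\Sigma$ has spectral radius at most $r^n$, for all $n$. Then for each $r'>r$ there exists $C$ such that all these products have norm at most $Cr'^{\,n}$.
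\item[Sternberg--Chen \cite{Ste,Chen}.] A $C^\infty$ vector field vanishing at $0$ with Hurwitz Jacobian is $C^\infty$-conjugate near $0$ to a polynomial field in Poincar\'e--Dulac normal form. In suitable linear coordinates, this normal form commutes with $E=\sum w_ix_i\partial_i$, where $-w_1,\dots,-w_d<0$ are the real parts of the eigenvalues and $-E$ is the real part of the semisimple part of the Jacobian.
\item[Palais \cite{Pal}.] A finite-dimensional Lie algebra of complete vector fields on a manifold integrates to an action of the corresponding simply connected group.
\item[Shapley--Folkman \cite{Sta}.] If $\mathcal Y_1,\dots,\mathcal Y_n\subset\R^D$, then every point of $\conv(\sum\mathcal Y_j)$ is a sum $\sum z_j$ with $z_j\in\conv\mathcal Y_j$ for all $j$, and $z_j\in\mathcal Y_j$ for all but at most $D$ indices.
\end{description}

\section{Polynomial coordinates and periodicity}\label{s3}

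In this section we assume that $\dim\g<\infty$, that $f_1$ is GAS and that $A_1$ is Hurwitz. The \emph{weight} of the monomial field $x^\alpha\partial_i$ is the number $\sum_j\alpha_jw_j-w_i$. The fields commuting with $E$ are those of weight zero.

\begin{lemma}\label{poly}
There is a diffeomorphism from $\R^d$ onto an open set $X\subset\R^d$, fixing the origin, which transforms $f_1$ into its normal form and every element of $\g$ into the restriction of a polynomial vector field.
\end{lemma}

\begin{proof}
Let $h$ be a local conjugacy from $f_1$ to its normal form $\hat f$. The field $\hat f$ preserves the eigenspaces of $E$ in the space of polynomials, and these have finite dimension. Hence $\hat f$ is complete. The expression $e^{-s\hat f}\circ h\circ e^{sf_1}(x)$ does not depend on $s$ for $s$ large. It defines an injective local diffeomorphism on $\R^d$, which conjugates $f_1$ to $\hat f$. Let $X$ be its image. From now on we work in $X$ and write $f_1$ for $\hat f$.

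Fix $w>0$. For $Y\in\g$, let $R(Y)$ be the difference between $Y$ and the sum of its finitely many Taylor monomials of weight at most $w$. Since $f_1$ has weight zero, the linear map $R$ commutes with $\ad f_1$. Thus $R(\g)$ is $\ad f_1$-invariant, and the eigenvalues of $\ad f_1$ on it are among those on $\g$.

The elements of $R(\g)$ vanish at $0$ to an order $\kappa$ which tends to infinity with $w$. There are $a,b>0$, depending only on $f_1$, such that for each $x\in X$, as $s\to\infty$,
\[
|(e^{s\ad f_1}R(Y))(x)|\le\|De^{sf_1}(x)^{-1}\|\,|R(Y)(e^{sf_1}x)|=O(e^{(b-\kappa a)s}).
\]
Evaluation at finitely many points defines a norm on $R(\g)$. Hence all eigenvalues of $\ad f_1$ on $R(\g)$ have real part at most $b-\kappa a$. For $w$ large this forces $R(\g)=0$.
\end{proof}

We use these coordinates until the end of Section~\ref{s4}, and we regard $\g$ as an algebra of polynomial fields on $\R^d$. The $f_i$ are forward complete on $X$.

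A field is \emph{locally finite} if every polynomial lies in a finite-dimensional space of polynomials invariant under it. Let $\p$ be the linear span of the locally finite elements of $\g$. It contains $f_1$. It plays the role that sub-resonance polynomials play in the theory of normal forms \cite{GK}. The next lemma follows a standard argument on integrable modules \cite[Chapter 3]{Kac}.

\begin{lemma}\label{locfin}
The space $\p$ is a Lie subalgebra, and every polynomial lies in a finite-dimensional $\p$-invariant space. There exists $k_0$ such that the flow of any piecewise continuous time-dependent field with values in $\p$ is globally defined and consists of polynomial automorphisms of degree at most $k_0$.
\end{lemma}

\begin{proof}
Suppose that a finite-dimensional space $W$ of polynomials contains the coordinate functions and is invariant under the fields $Y(t)$. Along an integral curve, the values of a basis of $W$ solve a linear differential equation. So the flow is globally defined and its components belong to $W$.

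In particular, if $Y,Z\in\g$ are locally finite, then $e^{tY}$ is a polynomial automorphism, and $e^{t\ad Y}Z=(e^{tY})^*Z$ is locally finite. Differentiation at $t=0$ gives $[Y,Z]\in\p$.

Now choose a basis $Y_1,\dots,Y_l$ of $\p$ made of locally finite fields. By the Poincar\'e--Birkhoff--Witt theorem, the $\p$-module generated by a polynomial $q$ is spanned by the polynomials $Y_1^{n_1}\cdots Y_l^{n_l}q$. It therefore has finite dimension. The last assertion follows from the first paragraph, with $W$ the module generated by the coordinate functions.
\end{proof}

Let $P$ be the group of all these automorphisms. It acts by pull-back on polynomials and on $\g$, and it preserves every $\p$-invariant subspace. The following spectral property is the one that we shall apply to periodic signals.

\begin{lemma}\label{spec}
If $a\in P$ and $\sr(Da(0))<1$, then $a^*$ has spectral radius less than one on $\g/\p$.
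\end{lemma}

\begin{proof}
For $\delta>0$, let $W_\delta$ be the real space of polynomials associated with the generalized eigenspaces of $a^*$ whose eigenvalues have modulus at least $\delta$. By Lemma~\ref{locfin}, every polynomial belongs to some $W_\delta$.

Let $\mathfrak m$ be the ideal of polynomials vanishing at $0$. A finite-dimensional invariant subspace of $\mathfrak m^\kappa$ embeds in $\mathfrak m^\kappa/\mathfrak m^l$ for large $l$. On this quotient, the eigenvalues of $a^*$ have modulus at most $\sr(Da(0))^\kappa$. Hence $W_\delta\cap\mathfrak m^\kappa=0$ for large $\kappa$, and so $\dim W_\delta<\infty$.

Let $\g_+\subset\g$ be the real subspace associated with the eigenvalues of $a^*$ of modulus at least one. The identity $a^*(Yq)=(a^*Y)(a^*q)$ shows that each $Y\in\g_+$ maps every $W_\delta$ into itself. Therefore $\g_+\subset\p$.
\end{proof}

Choose a maximal flag of subspaces of $\R^d$ invariant under all the matrices $DY(0)$, $Y\in\g$. Let $V_1,\dots,V_l$ be its successive quotients, and let $\uu$ be the ideal of those $Y$ which act as zero on every $V_j$.

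\begin{lemma}\label{central}
The ideal $\uu$ is nilpotent. There exists $F\in\p$ such that $DF(0)$ is Hurwitz and $[F,\g]\subset\uu$. Moreover, $\g=\p+\uu$.
\end{lemma}

\begin{proof}
If $Y\in\uu$, then $DY(0)$ is nilpotent. Hence $\ad Y$ is nilpotent on the jets, of any given order, of fields vanishing at $0$. Since $\g$ embeds in such a space of jets, Engel's theorem shows that $\uu$ is nilpotent.

The algebra $\g/\uu$ has a faithful completely reducible representation. It is therefore the direct sum of its center and of a semisimple ideal \cite[Chapter I, \S6.4]{Bou}. Let $\bar F$ be the central component of the class of $f_1$. The generalized kernel of $\ad f_1$ in $\g$ projects onto the generalized kernel in $\g/\uu$, so it contains a lift $F$ of $\bar F$. Lemma~\ref{spec} with $a=e^{f_1}$ shows that $\ad f_1$ is invertible on $\g/\p$. Hence $F\in\p$.

By Schur's lemma, the eigenvalues of $DF(0)$ on $V_j$ have a common real part. Their sum is the trace of $A_1$ on $V_j$, because the semisimple ideal acts by traceless operators. This trace is negative, so $DF(0)$ is Hurwitz.

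Finally, $(e^F)^*$ is the identity on $\g/(\p+\uu)$, where its spectral radius is less than one by Lemma~\ref{spec}. This quotient is therefore zero.
\end{proof}

Choose $p_i\in\p$ with $p_i-f_i\in\uu$. Set $\uu_1=\uu$, $\uu_{j+1}=[\uu,\uu_j]$, and
\[
M_j=(\p+\uu_j)/(\p+\uu_{j+1}).
\]
The algebra $\p$ acts on $M_j$, and $\p\cap\uu$ acts as zero. We now transfer the decay of the linearization to these spaces.

\begin{proposition}\label{decay}
Assume \eqref{lin}. There exist $C,\gamma>0$ such that, whenever $a$ is a composition of forward flows of $p_1,\dots,p_m$ of total duration $T$, the norm of $a^*$ on each $M_j$ is at most $Ce^{-\gamma T}$.
\end{proposition}

\begin{proof}
The matrices $Dp_i(0)$ and $A_i$ induce the same operators on $V_1,\dots,V_l$. Applying \eqref{lin} to the periodic extension of the signal which defines $a$, we get $\sr(Da(0))\le e^{-\lambda T}$.

Fix $\varepsilon>0$ with $\varepsilon\|DF(0)\|<\lambda$, let $T>0$, and set $b=a\circ e^{-\varepsilon TF}\in P$. On each of $V_1,\dots,V_l$ the linear parts of the two factors commute. Hence $\sr(Db(0))<1$. By Lemma~\ref{spec}, $b^*$ has spectral radius less than one on $M_j$.

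The same lemma gives $\kappa>0$ such that $(e^F)^*$ has spectral radius at most $e^{-\kappa}$ on $M_j$. Since $[F,\p]\subset\p\cap\uu$, the operators $b^*$ and $(e^{\varepsilon TF})^*$ commute on $M_j$. It follows that
\[
\sr(a^*|_{M_j})\le e^{-\varepsilon\kappa T}.
\]
It remains to apply the Berger--Wang theorem to the bounded set of operators $a^*|_{M_j}$ with $T=1$.
\end{proof}

\section{Global stability from the linearization}\label{s4}

We keep the assumptions and notation of Section~\ref{s3}. Two preparations are needed for the main result. The first one removes the non-polynomial part of the dynamics by a bounded change of variables, which is found by integrating backward in time.

\begin{proposition}\label{factor}
Assume \eqref{lin}, and let $r$ satisfy $\uu_{r+1}=0$. There exists a bounded set $\mathcal B\subset\uu$ such that, for every $T$, the germ at $0$ of every $\varphi\in\mathcal S_T$ can be written as
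\[
\varphi=a\circ e^{Z_r}\circ\dots\circ e^{Z_1},\qquad a\in P,\quad Z_1,\dots,Z_r\in\mathcal B.
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be a signal on $[0,T]$ which defines $\varphi$. In this proof, bounded means bounded independently of $\sigma$ and $T$. We construct bounded piecewise continuous maps $H_j:[0,T]\to\p+\uu_j$ such that $H_j(t)-f_{\sigma(t)}\in\uu$. We start with $H_1=f_\sigma$, as Lemma~\ref{central} allows.

Given $H_j$, use a fixed linear splitting to write $H_j=p+Y$, with $p$ and $Y$ bounded and taking values in $\p$ and $\uu_j$ respectively. Then $p-p_\sigma$ takes values in $\p\cap\uu$, so $p$ and $p_\sigma$ act in the same way on $M_j$. Let $a_{t,s}$ be the flow of $p_\sigma$ from time $s$ to time $t$. Identify $M_j$ with a fixed subspace of $\uu_j$ complementary to $\p+\uu_{j+1}$ in $\p+\uu_j$. Define, in $M_j$,
\[
Z(s)=\int_s^Ta_{t,s}^*Y(t)\,dt.
\]
Then $Z(T)=0$ and
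\begin{equation}\label{homol}
\dot Z+[p,Z]+Y\in\p+\uu_{j+1}.
\end{equation}
By Proposition~\ref{decay}, $Z$ is bounded, and hence so is $\dot Z$.

Near the origin, the change of variables $x\mapsto e^{Z(t)}x$ transforms $H_j$ into the bounded field
\[
H_{j+1}=e^{-\ad Z}H_j+\int_0^1e^{-\tau\ad Z}\dot Z\,d\tau.
\]
Modulo $\uu_{j+1}$ this equals $p+Y+[p,Z]+\dot Z$. So $H_{j+1}$ takes values in $\p+\uu_{j+1}$ by \eqref{homol}, and $H_{j+1}-H_j$ takes values in $\uu$.

Let $\Phi_j$ be the germ of the flow of $H_j$ from $0$ to $T$. Since $Z(T)=0$, we have $\Phi_j=\Phi_{j+1}\circ e^{Z(0)}$. As $\Phi_1=\varphi$ and $\Phi_{r+1}\in P$, the proof is complete.
\end{proof}

The fields of $\uu$ need not be complete, so a bound on the $Z_j$ does not by itself control the maps far from the origin. This is the purpose of the second preparation.

\begin{lemma}\label{open}
Let $\mathcal C\subset G$ be relatively compact and let $X'\subset\R^d$ be open. Assume that the germ of every $c\in\mathcal C$ extends to an analytic map $\hat c:X\to X'$. Then, for every compact $K\subset X$, the set $\bigcup_{c\in\mathcal C}\hat c(K)$ is relatively compact in $X'$.
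\end{lemma}

\begin{proof}
Choose a connected open set $O$ which contains $K\cup\{0\}$ and is relatively compact in $X$. There are a neighborhood $\mathcal N$ of $0$ in $\g$ and a compact set $K'\subset X$ such that, for $Z\in\mathcal N$, the map $e^Z$ is defined on $O$ and takes values in $K'$.

Cover $\mathcal C$ by finitely many sets $c_j\exp\mathcal N$ with $c_j\in\mathcal C$. If $c=c_j\exp Z$, then the analytic maps $\hat c$ and $\hat c_j\circ e^Z$ agree near the origin, hence on $O$. Thus $\hat c(K)\subset\bigcup_j\hat c_j(K')$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $f_1,\dots,f_m$ be forward complete $C^\infty$ vector fields on $\R^d$ which vanish at the origin and generate a finite-dimensional Lie algebra. Assume that $f_1$ is GAS and that the linearized system is exponentially stable. Then \eqref{sys} is GUAS.
\end{theorem}

\begin{proof}
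We work on $X$, in the coordinates of Lemma~\ref{poly}. The maps of $\mathcal S_T$ are analytic from $X$ to $X$. For $T\le T_0$, their germs come from a relatively compact subset of $G$. So (U1) follows from Lemma~\ref{open} with $X'=X$.

For $\varphi\in\mathcal S_T$, write $\varphi=a\circ c$ as in Proposition~\ref{factor}. The elements $c$ obtained in this way form a relatively compact subset of $G$. Each of them extends analytically to $X$ as $\hat c=a^{-1}\circ\varphi$. Given a compact set $K\subset X$, Lemma~\ref{open} with $X'=\R^d$ provides a compact set $K'\subset\R^d$ which contains all the sets $\hat c(K)$.

By \eqref{lin}, the maps of $\mathcal S_T$ tend to zero uniformly on a neighborhood $V_0\subset X$ of the origin as $T\to\infty$. Since $\mathcal B$ is bounded, there is a ball $B_0$ centered at $0$ on which all the maps $c^{-1}=e^{-Z_1}\circ\dots\circ e^{-Z_r}$ are defined and take values in $V_0$. By analyticity, $a=\varphi\circ c^{-1}$ on $B_0$. Hence $a$ tends to zero uniformly on $B_0$.

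The maps $a$ are polynomial of degree at most $k_0$, so they also tend to zero uniformly on $K'$. Since $\varphi(K)\subset a(K')$, property (U2) follows.
\end{proof}

\begin{corollary}\label{solv}
Assume (H1) and $\dim\g<\infty$. Then \eqref{sys} is GUAS in each of the following cases:
\begin{description}
\item[(i)] all $A_i$ are Hurwitz, and $\g$ is solvable or, more generally, has a compact Levi factor;
\item[(ii)] $A_1$ is Hurwitz and $\g$ is nilpotent.
\end{description}
\end{corollary}

\begin{proof}
By \cite{AL}, finitely many Hurwitz matrices which generate a Lie algebra with compact, possibly trivial, Levi factor satisfy \eqref{lin}. The algebra generated by the $A_i$ is a quotient of $\g$. So (i) follows from Theorem~\ref{main}.

For (ii), use the coordinates of Lemma~\ref{poly}. The operator $\ad f_1$ preserves the space of polynomial fields of weight $w$. It is block triangular with respect to the order of vanishing, and its eigenvalues on that space have real part $-w$. Since $\ad f_1$ is nilpotent on $\g$, every $f_i$ has weight zero. Hence $f_i$ commutes with $E$ and belongs to $\p$.

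Let $K\subset X$ be a compact neighborhood of $0$, and choose $T$ with $e^{Tf_i}K\subset e^{-E}K$. Then $e^{nTf_i}K\subset e^{-nE}K$ for all $n$. The maps $e^{nTf_i}$ have bounded degree, so their derivatives $e^{nTA_i}$ at $0$ tend to zero. Thus every $A_i$ is Hurwitz, and (i) applies.
\end{proof}

\begin{remark}
The hypothesis $\dim\g<\infty$ cannot be deleted from Theorem~\ref{main}. Let $f_1(x)=-x$ on $\R^2$ and $f_2=h_*f_1$, where the diffeomorphism $h$ is the identity near $0$, fixes a point $x_0\ne0$, and satisfies $Dh(x_0)=-\mathrm{Id}$. Both fields are GAS and have the same linearization, but $f_1+f_2$ vanishes at $x_0$.
\end{remark}

\section{Projected dynamics and instability}\label{s5}

We show in this section that nilpotency does not imply stability in the absence of a Hurwitz Jacobian. With a matrix $A$ and a quadratic form $Q$ on $\R^d$ we associate the system
\begin{equation}\label{lift}
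\dot w=Aw,\qquad\dot z=Q(w),\qquad w\in\R^d\setminus\{0\},\quad z\in\R.
\end{equation}
It is invariant under $(w,z)\mapsto(cw,c^2z)$, $c>0$. Hence it induces a system in the variables $\theta=w/|w|$ and $\ell=z/|w|^2$, namely
\[
\dot\theta=A\theta-\langle\theta,A\theta\rangle\theta,\qquad\dot\ell=Q(\theta)-2\ell\langle\theta,A\theta\rangle.
\]
The first equation is the projected linear dynamics. We identify the pairs $(\theta,\ell)$ with the points $x\in\R^d\setminus\{0\}$ through $\theta=x/|x|$ and $\ell=|x|^{-2}-|x|^2$. A direct computation gives the vector field
\begin{equation}\label{field}
Y_{A,Q}(x)=Ax-\frac{Q(x)+4|x|^2\langle x,Ax\rangle}{2(1+|x|^4)}\,x.
\end{equation}
It is analytic on $\R^d$, has linear growth, and depends linearly on $(A,Q)$. By construction, the correspondence between the fields \eqref{lift} and \eqref{field} preserves Lie brackets. Note that $x\to0$ means $\ell\to+\infty$, and $|x|\to\infty$ means $\ell\to-\infty$.

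\begin{lemma}\label{gas}
If $A$ is nilpotent and $Q$ is positive definite on $\ker A$, then $Y_{A,Q}$ is GAS.
\end{lemma}

\begin{proof}
We claim that there is a quadratic form $R$ such that $Q(w)+DR(w)Aw$ is positive definite. Otherwise, separation from the cone of positive definite forms gives a nonzero positive semidefinite matrix $W$ with $AW+WA^T=0$ and $\mathrm{Tr}(QW)\le0$. Write $W=\sum w_jw_j^T$. Since $e^{tA}We^{tA^T}=W$, the polynomials $t\mapsto e^{tA}w_j$ are bounded. So $Aw_j=0$ for all $j$. Then $\mathrm{Tr}(QW)=\sum Q(w_j)>0$, a contradiction.

Set $\tilde z=z+R(w)$ and $\tilde\ell=\tilde z/|w|^2$. The difference $\tilde\ell-\ell$ is bounded, and $\frac{d}{dt}\tilde z\ge\varepsilon|w|^2$ for some $\varepsilon>0$. Normalize $|w(0)|=1$ and let $M(t)=\max_{[0,t]}|w|^2$, so that $1\le M(t)\le C(1+t)^{2d}$. The curve $w$ is polynomial of degree less than $d$. By rescaling $[0,t]$ to $[0,1]$ and using the equivalence of norms on such polynomials, we obtain $c>0$ such that
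\[
\tilde z(t)\ge\tilde\ell(0)+c\,tM(t).
\]
Whenever the right-hand side is nonnegative, it follows that
\[
\tilde\ell(t)\ge\frac{\tilde\ell(0)}{M(t)}+ct.
\]
Thus $\tilde\ell(t)\to+\infty$ along every trajectory, which is global attractivity. If $\tilde\ell(0)\ge0$, then $\tilde\ell(t)\ge\tilde\ell(0)C^{-1}(1+t)^{-2d}+ct$ for all $t\ge0$. The infimum over $t$ of this bound tends to $+\infty$ with $\tilde\ell(0)$, which is Lyapunov stability.
\end{proof}

Under switching, growth can instead be produced along a periodic trajectory of the projected system. Suppose that a periodic signal admits a solution $w\ne0$ with the same period $\tau$, and that
\begin{equation}\label{neg}
\int_0^\tau Q_{\sigma(t)}(w(t))\,dt<0.
\end{equation}
Then $z(t)\to-\infty$ for every $z(0)$, while $w$ remains bounded. Hence every trajectory starting on the open ray through $w(0)$ tends to infinity.

\begin{theorem}\label{examples}
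In each of the following cases there exist complete analytic vector fields $f_1,\dots,f_m$ on $\R^d$ and a periodic signal for which all trajectories of \eqref{sys} starting on some open ray from the origin tend to infinity:
\begin{description}
\item[(a)] $d=2$, $m=2$, $\g$ has step at most three, and (H1) holds;
\item[(b)] $d=3$, $m=3$, $\g$ has step at most three, and (H2) holds;
\item[(c)] $d=3$, $m=2$, $\g$ has step at most five, and (H2) holds.
\end{description}
\end{theorem}

\begin{proof}
We specify systems \eqref{lift} which depend affinely on a parameter $u$, and we take the associated fields \eqref{field}. In each case the first coordinate $p$ of $w$ satisfies $\dot p=0$, and the periodic solution has $p=1$.

(a) Let $w=(p,q)$ and
\[
\dot q=up,\qquad\dot z=q^2-p^2,\qquad u\in\{-1,1\}.
\]
The kernel of the linear part is $\{p=0\}$, so Lemma~\ref{gas} gives (H1). If $u$ changes sign every two time units, there is a solution for which $q$ oscillates between $-1$ and $1$. It satisfies \eqref{neg}. Brackets of length two are multiples of $pq\,\partial_z$, those of length three are multiples of $p^2\partial_z$, and longer ones vanish.

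(b) Let $w=(p,q_1,q_2)$ and
\[
\dot q_1=u_1p,\qquad\dot q_2=u_2p,\qquad\dot z=p^2+q_1^2+q_2^2-5p\,(q_1u_2-q_2u_1),
\]
with $u\in\{(1,0),(-1,1),(0,-1)\}$. For any $u\in\R^2\setminus\{0\}$ the kernel is $\{p=0\}$, where the form equals $q_1^2+q_2^2$. For $u=0$ the form is positive definite. So (H2) holds.

Applying the three values in the given order, for one time unit each, moves $(q_1,q_2)$ around the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. The integral in \eqref{neg} equals $13/3-5<0$. Brackets of length two are combinations of $pq_1\partial_z$, $pq_2\partial_z$ and $p^2\partial_z$. So those of length four vanish.

(c) Let $w=(p,q,r)$ and
\[
\dot q=up,\qquad\dot r=q,\qquad\dot z=p^2-4q^2+r^2,\qquad u\in\{-1,1\}.
\]
This is Fuller's double integrator with an indefinite cost. For every real $u$ the kernel lies in $\{q=0\}$, where the form is positive definite. So (H2) holds.

Take the signal of period four with $u=-1$ on $[1,3)$ and $u=1$ on $[3,5)$, and let $q(0)=0$, $r(0)=-1/2$. This solution is periodic, with $|r|\le1/2$, and the mean of $q^2$ is $1/3$. The mean of $\dot z$ is therefore at most $1-4/3+1/4<0$.

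Finally, give $p,q,r,z$ the weights $0,1,2,5$. All monomials of the two fields have weight at most $-1$, so all monomials of a bracket of length six have weight at most $-6$. No polynomial field has such monomials, and these brackets vanish.
\end{proof}

\begin{remark}
If one only wants GUAS to fail under (H1), there is a polynomial example. The system $\dot p=0$, $\dot q=\pm p$, $\dot z=2q^2$ leaves $\{z>0\}$ forward invariant. In the chart $x=w/\sqrt z$ of this region it becomes
\[
f_\pm(x_1,x_2)=(-x_1x_2^2,\ \pm x_1-x_2^3).
\]
These two fields are GAS by Lemma~\ref{gas} and generate an algebra of step three. Their sum vanishes on the line $x_2=0$.
\end{remark}

\section{The nilpotent case}\label{s6}

In this section $\g$ is nilpotent and (H1) holds. No assumption is made on the Jacobians.

\subsection{Extension to a group action}

The fields may fail to be complete backward in time. We first enlarge the state space to remedy this.

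\begin{lemma}\label{action}
The space $\R^d$ embeds as an open subset of a manifold $\hat X$ on which $\g$ extends to an algebra of complete vector fields. In particular, $G$ acts on $\hat X$ and fixes the origin. Moreover, (U1) holds.
\end{lemma}

\begin{proof}
Let $\hat X$ be the direct limit of copies of $\R^d$ under the open embedding $e^{f_1}$. It is the increasing union of the images of charts $j_k:\R^d\to\hat X$, $k\ge0$, with $j_k=j_{k+1}\circ e^{f_1}$. We identify $\R^d$ with the image of $j_0$.

Extend $Y\in\g$ as $(j_k)_*(e^{-k\ad f_1}Y)$ on the image of $j_k$. These definitions are compatible and preserve brackets. The relations $\tau\circ j_{k+1}=j_k$ define a diffeomorphism $\tau$ of $\hat X$ such that $\tau_*Y=e^{-\ad f_1}Y$. Since $f_1$ is GAS, $\tau^kx\to0$ for every $x\in\hat X$.

We prove completeness by descending induction on the lower central series. Suppose that the fields of $\g^{j+1}$ are complete, so that $\exp\g^{j+1}$ acts on $\hat X$ by Palais's theorem. Let $Y\in\g^j$ and $x\in\hat X$. For $k$ large, $y=\tau^kx$ is so close to $0$ that $e^{tY}y$ is defined for $|t|\le1$. We have $\tau^k_*Y=Y+Z$ with $Z\in\g^{j+1}$. The element
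\[
g(t)=\exp(t(Y+Z))\exp(-tY)
\]
belongs to $\exp\g^{j+1}$ and satisfies $\dot gg^{-1}+\Ad(g)Y=Y+Z$. Hence $t\mapsto g(t)\,e^{tY}y$ is an integral curve of $Y+Z$. Its image under $\tau^{-k}$ is an integral curve of $Y$ through $x$, defined for $|t|\le1$. As $x$ is arbitrary, $Y$ is complete.

Let $S\subset G$ be the set of products of elements $\exp(tf_i)$, $t\ge0$, of total duration at most $T_0$. Its closure $\bar S$ is compact, and each element of $S$ maps $\R^d$ into $\R^d$. Let $g_n\in S$ converge to $g$, and let $x\in\R^d$. Then $g_n^{-1}gx\in\R^d$ for large $n$, because $\R^d$ is open in $\hat X$. So $gx=g_n(g_n^{-1}gx)\in\R^d$. Thus $\bar SK$ is a compact subset of $\R^d$ for every compact $K\subset\R^d$, which gives (U1).
\end{proof}

\subsection{Algebras of step two}

The next statement is due to \cite{ML} for $m=2$. We include the short proof for all $m$. The reduction of words that it uses goes back, for nilpotent groups, to Stoll \cite{Sto}.

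\begin{proposition}\label{two}
If $\g$ has step at most two and (H1) holds, then \eqref{sys} is GUAS.
\end{proposition}

\begin{proof}
Consider a product $\exp(t_kf_{i_k})\cdots\exp(t_1f_{i_1})$. Fix an index $i$ and freeze the durations of the factors with other indices. By the Baker--Campbell--Hausdorff formula, the product depends on the remaining durations only through the vector
\[
\sum_{a:\,i_a=i}t_a\,\bigl(1,(\tau_{a,l})_{l\ne i}\bigr)\in\R^m,\qquad\tau_{a,l}=\sum_{b<a,\ i_b=l}t_b.
\]
By Carath\'eodory's theorem for cones, the same vector is obtained with nonnegative durations of which at most $m$ are nonzero. Doing this for $i=1,\dots,m$ in turn leaves at most $m^2$ factors, with the same total duration. Now (U2) follows from Lemma~\ref{pieces}, and (U1) from Lemma~\ref{action}.
\end{proof}

\subsection{Two fields with abelian derived algebra}

Let $m=2$. The algebra $\ab=[\g,\g]$ is then spanned by $[f_1,f_2]$ and $\g^3$, so $[\ab,\ab]\subset\g^5$. In particular, the next result covers all algebras of step at most four.

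\begin{proposition}\label{meta}
If $m=2$, $\g$ is nilpotent, $\ab$ is abelian and (H2) holds, then \eqref{sys} is GUAS.
\end{proposition}

\begin{proof}
By Lemma~\ref{action} it suffices to prove (U2), and by Proposition~\ref{two} we may assume $\ab\ne0$. Fix a Euclidean norm on $\ab$, with closed unit ball $B$, and let $D=\dim\ab$. Let $V$ be a neighborhood of the origin and $K$ a compact set. We may assume that $V\subset K$.

\emph{Step 1: a formula for the transition maps.}
Write $f_1=f+h$ and $f_2=f-h$. For a $1$-Lipschitz real function $\gamma$ on an interval, let $g(\gamma)\in G$ be the final value of the solution of $\dot g=(f+\dot\gamma h)g$ starting from the identity. Every map in $\mathcal S_T$ is the action of some $g(\gamma)$, with $\gamma$ defined on $[0,T]$ and $\gamma(0)=0$.

For $v=(t,y)\in\R^2$, set
\[
s(v)=\exp(yh)\exp(tf),\qquad\pi(v)=\Ad(s(v))^{-1}|_{\ab}.
\]
Since $\ab$ is abelian, $\pi$ is a unipotent representation of $\R^2$. Let $k$ bound the degrees of its polynomial entries.

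Substituting $g=s(t,\gamma(t))\exp z$, with $z\in\ab$, in the differential equation gives $\dot z=\Ad(s(t,\gamma(t)))^{-1}f-f$. The function $\Ad(s(t,y))^{-1}f-f$ vanishes for $y=0$, and its derivative in $y$ is $\pi(t,y)q_0$ for a fixed $q_0\in\ab$. Hence
\begin{equation}\label{omega}
g(\gamma)=s(T,\gamma(T))\exp\Omega(\gamma),\qquad\Omega(\gamma)=\int_0^T\!\!\int_0^{\gamma(t)}\pi(t,y)q_0\,dy\,dt.
\end{equation}
We also record that $\exp(b)\,s(v)\exp z=s(v)\exp(z+\pi(v)b)$ for $b\in\ab$.

\emph{Step 2: reduction to an inclusion.}
By a \emph{polygon} we mean a $1$-Lipschitz piecewise affine function with at most $k+3$ pieces. The compact set $\exp B$ fixes the origin, so it maps some neighborhood of the origin into $V$. By (H2) and Lemma~\ref{pieces}, there exists $L\ge3$ such that
\begin{equation}\label{good}
\exp(b)\,g(\zeta)K\subset V
\end{equation}
for all $b\in B$ and all polygons $\zeta$ of duration at least $L$.

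Let $T\ge L$. Divide $[0,T]$ into $n=\lfloor T/L\rfloor$ intervals of equal length, which lies in $[L,2L]$. Let $v_0,\dots,v_n$ be the points of the graph of $\gamma$ above the endpoints. Denote by $\Omega_j$ the integral in \eqref{omega} with $t$ restricted to the $j$-th interval. Let $\mathcal Y_j$ be the set of values $\Omega_j(\zeta)$, where $\zeta$ ranges over the polygons joining $v_{j-1}$ to $v_j$. It is compact and nonempty. Set
\[
\mathcal Y=\sum_{j=1}^n\mathcal Y_j,\qquad\mathcal Z=\sum_{j=1}^n\pi(v_j)B.
\]
It is enough to prove that
\begin{equation}\label{incl}
\Omega(\gamma)\in\mathcal Y+\mathcal Z\quad\text{whenever $n$ is large, uniformly in $\gamma$.}
\end{equation}
Indeed, by Step 1 this inclusion yields
\[
g(\gamma)=\exp(b_n)g(\zeta_n)\cdots\exp(b_1)g(\zeta_1)
\]
with $b_j\in B$ and polygons $\zeta_j$. Then $g(\gamma)K\subset V$ by \eqref{good} and $V\subset K$.

There is a constant $R>0$, depending only on $L$, such that any two $1$-Lipschitz functions $\zeta,\zeta'$ joining $v_{j-1}$ to $v_j$ satisfy
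\begin{equation}\label{local}
\Omega_j(\zeta)-\Omega_j(\zeta')\in R\,\pi(v_j)B.
\end{equation}
For $\xi\in\ab^*\setminus\{0\}$ put $\xi_j=\xi\circ\pi(v_j)$ and $\eta_j=\xi_j/|\xi_j|$. The support function of the convex set $\mathcal Z$ is $\xi\mapsto\sum_j|\xi_j|$.

\emph{Step 3: no single interval dominates.}
We claim that for every $c>0$ and all sufficiently large $n$, uniformly in $\gamma$, $\xi$ and $i$,
\begin{equation}\label{spread}
|\xi_i|\le c\sum_{j=1}^n|\xi_j|,\qquad\text{that is,}\qquad\pi(v_i)B\subset c\mathcal Z.
\end{equation}
Let $\eta\in\ab^*$ be a unit covector, and let $l\ge2$ be maximal such that $\eta$ is nonzero on $\g^l$. Then $\eta\circ\pi(w)=\eta$ on $\g^l$ for all $w\in\R^2$. So $\sum_j|\eta\circ\pi(w_j)|$ diverges for every sequence $(w_j)$.

The pairs $(\eta,(w_j))$ with $|\eta|=1$ and $|w_j|\le3Lj$ form a compact space for the product topology. On this space the partial sums are continuous and increase with the number of terms. By Dini's theorem they diverge uniformly. To obtain \eqref{spread}, take $\eta=\eta_i$ and $w_j=v_{i\pm j}-v_i$, on a side of $i$ where at least $(n-1)/2$ indices are available.

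\emph{Step 4: most of the $\eta_j$ are almost invariant.}
Let $I$ be the set of unit covectors $\eta$ for which there exists $e\in\R^2\setminus\{0\}$ with $\eta\circ\pi(te)=\eta$ for all $t$. Call an index $j$ \emph{exceptional} if $\eta_j$ is at distance at least $1/(4R)$ from $I$. We claim that the number of exceptional indices is at most some constant $N$, independent of $\xi$, $\gamma$ and $n$.

Let $\eta\notin I$ be a unit covector, and let $N_1,N_2$ be the partial derivatives of $\pi$ at $0$. Every combination of $N_1$ and $N_2$ is nilpotent, so $\eta$, $\eta N_1$ and $\eta N_2$ are linearly independent. Choose $b_1,b_2\in\ker\eta$ dual to $\eta N_1,\eta N_2$. By the implicit function theorem, for every $\eta'$ in some neighborhood of $\eta$, the map
\[
w\mapsto(\eta'\pi(w)b_1,\ \eta'\pi(w)b_2)
\]
has a nondegenerate zero with $|w|<1$.

Consequently, each $j$ for which $\eta_j$ lies in this neighborhood gives a nondegenerate zero of $v\mapsto(\xi\pi(v)b_1,\xi\pi(v)b_2)$ at distance less than one from $v_j$. These zeros are distinct because $L\ge3$. By B\'ezout's theorem there are at most $k^2$ of them. Finitely many such neighborhoods cover the compact set of unit covectors at distance at least $1/(4R)$ from $I$. This proves the claim.

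\emph{Step 5: conclusion.}
Take $n$ so large that \eqref{spread} holds with $c=1/(4R(N+D))$, and fix $\xi\ne0$.

If $j$ is not exceptional, choose $\eta\in I$ with $|\eta-\eta_j|<1/(4R)$. The polynomial $v\mapsto\eta\pi(v-v_j)q_0$ is constant in some direction. Lemma~\ref{planar} in the Appendix gives a polygon $\zeta_j$ from $v_{j-1}$ to $v_j$ such that
\[
\eta\bigl(\pi(v_j)^{-1}(\Omega_j(\gamma)-\Omega_j(\zeta_j))\bigr)\le0.
\]
By \eqref{local}, it follows that $\xi(\Omega_j(\gamma)-\Omega_j(\zeta_j))\le|\xi_j|/4$.

If $j$ is exceptional, let $\zeta_j$ be the segment from $v_{j-1}$ to $v_j$. The same quantity is then at most $R|\xi_j|$. Summing over $j$ and using \eqref{spread} for the exceptional indices, we get
\[
\xi(\Omega(\gamma))\le\max_{\mathcal Y}\xi+\frac12\sum_{j=1}^n|\xi_j|.
\]
As $\xi$ is arbitrary, $\Omega(\gamma)\in\conv\mathcal Y+\frac12\mathcal Z$.

By the Shapley--Folkman lemma and \eqref{local}, every point of $\conv\mathcal Y$ differs from a point of $\mathcal Y$ by a sum of at most $D$ vectors, each lying in some $R\,\pi(v_j)B$. By \eqref{spread}, this sum belongs to $\frac12\mathcal Z$. This proves \eqref{incl}.
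\end{proof}

\subsection{The critical steps}

The positive results above and the examples of Section~\ref{s5} match exactly.

\begin{theorem}\label{steps}
Let $m\ge2$. Consider, in all dimensions, the families of $m$ vector fields of class $C^\infty$ vanishing at the origin and generating a nilpotent Lie algebra of step at most $s$.
\begin{description}
\item[(i)] Condition (H1) implies GUAS for all such families if and only if $s\le2$.
\item[(ii)] For $m=2$, condition (H2) implies GUAS for all such families if and only if $s\le4$.
\item[(iii)] For $m\ge3$, condition (H2) implies GUAS for all such families if and only if $s\le2$.
\end{description}
If one of the Jacobians at the origin is Hurwitz, then (H1) implies GUAS for every $s$.
\end{theorem}

\begin{proof}
The sufficiency of the bounds follows from Propositions~\ref{two} and~\ref{meta}. Their necessity in (i), (ii) and (iii) follows from cases (a), (c) and (b) of Theorem~\ref{examples}, respectively, with fields repeated if $m$ is larger. The last assertion is Corollary~\ref{solv}(ii).
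\end{proof}

\section{Appendix}

We prove here the variational statement used in Step 5 of Proposition~\ref{meta}.

\begin{lemma}\label{planar}
Let $p$ be a real polynomial on $\R^2$ of degree at most $k$ which is constant in some direction. For every $1$-Lipschitz function $\gamma$ on $[a,b]$ there is a $1$-Lipschitz piecewise affine function $\zeta$, with at most $k+3$ pieces and the same values at $a$ and $b$, such that
\[
\int_a^b\int_{\gamma(t)}^{\zeta(t)}p(t,y)\,dy\,dt\ge0.
\]
\end{lemma}

\begin{proof}
Suppose first that $p(t,y)=Q'(y-ut)$ with $|u|\le1$. The function $w(t)=\gamma(t)-ut$ has slope in $[-1-u,1-u]$. Let $t_*$ maximize $Q(w(t))$, and set $w_*=w(t_*)$.

Define $\tilde w$ as follows. It goes from $w(a)$ to $w_*$ with extreme slope, stays at $w_*$, and then goes to $w(b)$ with extreme slope, arriving at time $b$. This is possible because $w$ performs the same two transfers on $[a,t_*]$ and on $[t_*,b]$. The function $Q(w_*)-Q$ is nonnegative on the range of $w$. During each transfer, $w$ crosses every intermediate level at a speed no larger than that of $\tilde w$. Hence
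\[
\int_a^b\bigl(Q(w_*)-Q(\tilde w)\bigr)\,dt\le\int_a^b\bigl(Q(w_*)-Q(w)\bigr)\,dt,
\]
and $\zeta(t)=\tilde w(t)+ut$ has the required property.

In the remaining case, $p(t,y)=Q'(w)$ with $w=t+cy$ and $|c|<1$, and we may assume $p\ne0$. The variable $w$ increases strictly along the graph of any $1$-Lipschitz function. Such graphs are exactly the curves $y=Y(w)$ with $Y$ Lipschitz and
\[
-\frac1{1-c}\le Y'\le\frac1{1+c}.
\]
The endpoints fix the range of $w$ and the value of $\int Y'\,dw$.

By Green's formula, the integral in the statement equals $\int_\gamma Q(w)\,dy-\int_\zeta Q(w)\,dy$. It therefore suffices to minimize $\int Q(w)Y'(w)\,dw$ under the constraints above. A minimizer is obtained by giving $Y'$ its largest value on $\{Q<\kappa\}$ and its smallest value on $\{Q>\kappa\}$, where $\kappa$ is chosen so that $\int Y'\,dw$ has the prescribed value. Since $Q$ is nonconstant of degree at most $k+1$, this minimizer has at most $k+2$ pieces.
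\end{proof}

\end{document}
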